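\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,textcomp}

\newtheorem*{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tQ}{\widetilde{Q}}

\title[The family \textnumero 2.22 via tangent cones]{K-stability in the family \textnumero 2.22\\ via tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov and Park on K-stability of blow ups of $\PP^3$ along smooth rational quartic curves.
\end{abstract}

\maketitle

Of the $105$ deformation families of smooth complex Fano threefolds, this note concerns the family \textnumero 2.22, whose members have Picard rank $2$ and degree $30$.
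Its general member was shown to be K-stable in \cite{Book}, and a list of its K-polystable smooth members was conjectured in \cite[\S~7.4]{Book}.
Cheltsov and Park proved this conjecture in \cite{CP}, and their result was later used to describe the corresponding component of the K-moduli space \cite{Moduli}.
Theirs is the only proof known to us. Our purpose is to give a simpler one.

Let $Q=\PP^1\times\PP^1\subset\PP^3$ be the Segre quadric, with coordinates $([u:v],[x:y])$.
For a complex number $\lambda\ne\pm1$, the equation
\begin{equation}
\label{eq:curve}\tag{$\bigstar$}
u\big(x^3+\lambda x^2y\big)=v\big(y^3+\lambda y^2x\big)
\end{equation}
defines a smooth rational quartic curve $C\subset Q$.
It has bidegree $(1,3)$, so it lies on no quadric other than $Q$.
Let $\pi\colon X\to\PP^3$ be the blow up of $C$.
These threefolds are the smooth members of the family \textnumero 2.22.
For $\lambda=0$ the threefold $X$ is K-polystable with infinite automorphism group, and for $\lambda=\pm3$ it is not K-polystable; see \cite[\S\S~4.4, 7.4]{Book} and \cite{CP}.
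The other values are covered by the following result.

\begin{theorem}[Cheltsov--Park]
If $\lambda\notin\{0,\pm1,\pm3\}$, then $X$ is K-stable.
\end{theorem}

As in \cite{CP}, we apply Zhuang's equivariant criterion to a Klein four-group, and we treat separately the centers that lie over $Q$.
Most of the work in \cite{CP} goes into the remaining centers.
It involves the configuration of invariant points, lines and planes, two-parameter Zariski decompositions on quintic del Pezzo surfaces, the equality case of the Abban--Zhuang inequality, Fujita's theorem on divisorial stability, and an argument with non-klt loci.
We replace all of this by one count, which holds at every point $p\notin Q$ and makes no use of the group.
It rests on the fact that a pluri-anticanonical divisor of large multiplicity at $p$ contains the cone over $C$ with vertex $p$.
For the centers over $Q$, we compute just one number, and we do not need the normal bundle of $C$.

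The idea of choosing a basis compatible with two valuations is due to Abban and Zhuang \cite{AZ}.
Our passage to tangent cones is an elementary form of their refinement by the blow up of a point, which they applied to generalized Eckardt points of hypersurfaces.
Projection from a point off the quadric also appears in the study of the family \textnumero 2.19 in \cite{DGV}.
No statement from \cite{CP} is used in the proof.

\medskip

We begin the proof with the group. Assume that $\lambda\notin\{0,\pm1,\pm3\}$, and write \eqref{eq:curve} as $uf=vg$.
The Jacobian of the cubic forms $f$ and $g$ is
$$
J=3xy\big(2\lambda x^2+(\lambda^2+3)xy+2\lambda y^2\big).
$$
The last factor has discriminant $(\lambda^2-1)(\lambda^2-9)$, so $J$ has four distinct zeros.
They are the ramification points of the projection of $C$ to the first factor of $Q$.
The connected group $\Aut^0(X)$ descends to $\PP^3$ and preserves $C$, $Q$ and both rulings of $Q$.
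Hence it fixes these four points, and so acts trivially on $C$.
Since $C$ spans $\PP^3$, the group $\Aut^0(X)$ is trivial, and $\Aut(X)$ is finite.

Like any binary quartic with distinct zeros, $J$ takes the form $x^4+cx^2y^2+y^4$ in suitable coordinates.
It is therefore fixed by a quaternion group $\widehat{G}\subset\mathrm{SL}_2(\CC)$, generated in these coordinates by the anticommuting maps $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$.
Let $R_d$ be the space of binary forms of degree $d$.
As a representation of $\mathrm{SL}_2(\CC)$, we have
$$
\Lambda^2R_3\cong R_4\oplus\CC,
$$
where the projection to $R_4$ is the Jacobian.
Thus $\widehat{G}$ fixes $f\wedge g$, and so preserves the pencil $\langle f,g\rangle$.
The two generators anticommute on forms of odd degree, so they have no common eigenvector in this pencil.

Identify the first factor of $Q$ with the pencil by $[u:v]\mapsto[uf-vg]$.
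Then $C$ consists of the pairs formed by a cubic in the pencil and one of its zeros, so the action of $\widehat{G}$ on the two factors preserves $C$.
This action extends to $\PP^3$ and lifts to $X$.
We obtain a finite group $G\subset\Aut(X)$ such that
\begin{equation}
\label{eq:group}
\text{$G$ has no fixed point on the first factor of $Q$.}
\end{equation}

Next we fix notation. Write $H$ for the pull back of the class of a plane, $E$ for the exceptional divisor of $\pi$, and $\tQ\cong Q$ for the strict transform of $Q$. Then
$$
\tQ\sim 2H-E,\qquad -K_X\sim 4H-E\sim\tQ+2H,\qquad (-K_X)^3=30.
$$
The space $V_m=H^0(X,-mK_X)$ consists of the forms of degree $4m$ on $\PP^3$ that have multiplicity at least $m$ along $C$. Its dimension is
$$
N_m=5m^3+O(m^2).
$$
For a prime divisor $F$ over $X$, let $A_X(F)$ be its log discrepancy, and set $S_X(F)=\frac{1}{30}\int_0^\infty\operatorname{vol}(-K_X-tF)\,dt$.
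We use four general facts.

\smallskip
\noindent\textbf{(A)} \emph{The equivariant criterion} \cite[Corollary~4.14]{Zhuang}.
If $G\subset\Aut(X)$ is a reductive group, and $S_X(F)<A_X(F)$ for every $G$-invariant prime divisor $F$ over $X$, then $X$ is K-polystable.

\smallskip
\noindent\textbf{(B)} \emph{Compatible bases.}
Let $V$ be a finite-dimensional space of sections or polynomials, and let $\nu$ be a valuation with non-negative integer values on $V\setminus\{0\}$.
Every basis $s_1,\ldots,s_N$ of $V$ satisfies
\begin{equation}
\label{eq:basis}
\sum_{i=1}^N\nu(s_i)\leqslant\sum_{k\geqslant1}\dim\big\{s\in V:\nu(s)\geqslant k\big\}.
\end{equation}
Equality holds when each subspace on the right is spanned by a part of the basis. Such a basis is called \emph{compatible} with $\nu$.
Any two flags in $V$ have a common adapted basis, so there is a basis compatible with any two given valuations \cite[\S~3]{AZ}.
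If, for each $m$, we take a basis of $V_m$ compatible with $\ord_F$ and set
$$
D_m=\frac{1}{mN_m}\sum_{i=1}^{N_m}\operatorname{div}(s_i)\sim_{\mathbb{Q}}-K_X,
$$
then $\ord_F(D_m)\to S_X(F)$ as $m\to\infty$; see \cite{FO} and \cite[\S~3]{BJ}.

\smallskip
\noindent\textbf{(C)} \emph{Inversion of adjunction.}
Let $T\subset X$ be a smooth irreducible surface, and let $Y\subset T$ be an irreducible curve contained in the center of $F$.
If $D=aT+D'$ is an effective $\mathbb{Q}$-divisor with $T\not\subset\operatorname{Supp}(D')$, then
$$
\ord_F(D)\leqslant\max\big\{a,\ord_Y(D'|_T)\big\}\cdot A_X(F).
$$
Indeed, let $r$ be a rational number larger than this maximum. At a general point of $Y$, the pair $(T,\frac1rD'|_T)$ is klt.
By \cite[Theorem~5.50]{KM}, the pair $(X,T+\frac1rD')$ is log canonical there, and hence so is $(X,\frac1rD)$.

\smallskip
\noindent\textbf{(D)} \emph{Semicontinuity.}
For a non-zero polynomial $\varphi\in\CC[z_1,z_2,z_3]$, set
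$$
\mu(\varphi)=\frac{1}{\operatorname{lct}_0(\varphi)}=\sup_{B}\frac{\ord_B(\varphi)}{A_{\CC^3}(B)},
$$
where $B$ runs over the prime divisors over $\CC^3$ whose center contains the origin.
Clearly $\mu(\varphi\psi)\leqslant\mu(\varphi)+\mu(\psi)$.
Give the variables positive integer weights, and let $\varphi_0$ be the part of $\varphi$ of lowest weight. Then
$$
\mu(\varphi)\leqslant\mu(\varphi_0),
$$
because rescaling the variables degenerates $\varphi$ to $\varphi_0$, and the log canonical threshold is lower semicontinuous in families \cite[\S~3]{DK}.

\smallskip
We will also need the K-semistability of $\PP^2$ in the following well-known form; compare \cite{AZ} and the toric case of \cite{BJ}.

\begin{claim}
If $\varphi_1,\ldots,\varphi_r\in\CC[z_1,z_2,z_3]$ are linearly independent forms of degree $d$, then $\mu(\varphi_1\cdots\varphi_r)\leqslant\binom{d+2}{3}$.
\end{claim}

\begin{proof}
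Fix a divisor $B$ as in (D), and choose weights that distinguish all monomials of degree $d$.
Take a basis of the space of forms of degree $d$ compatible with both $\ord_B$ and the lowest weight valuation, and let $\psi$ be the product of its members.
Every monomial of degree $d$ is the lowest term of exactly one member, up to a scalar. So the lowest term of $\psi$ is a scalar multiple of $(z_1z_2z_3)^M$, where $M=\frac d3\binom{d+2}{2}=\binom{d+2}{3}$.
By (D), we have $\mu(\psi)\leqslant M$.
Completing $\varphi_1,\ldots,\varphi_r$ to a basis and using \eqref{eq:basis}, we get
$\ord_B(\varphi_1\cdots\varphi_r)\leqslant\ord_B(\psi)\leqslant MA_{\CC^3}(B)$.
\end{proof}

Now let $F$ be a $G$-invariant prime divisor over $X$, with center $Z\subset X$.
We have to show that $S_X(F)<A_X(F)$. We deal first with the centers over the quadric.

\begin{lemma}
If $\pi(Z)\subset Q$, then $S_X(F)<A_X(F)$.
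\end{lemma}

\begin{proof}
For $j\geqslant0$, let $U_j$ be the image of the restriction map
$$
H^0\big(X,-mK_X-j\tQ\big)\longrightarrow H^0\big(\tQ,\OO(3m-j,m+j)\big).
$$
For $j<m$ this map is onto by Kodaira vanishing, because
$$
-mK_X-(j+1)\tQ\sim K_X+(m-j)(-K_X)+2(j+1)H.
$$
For $j\geqslant m$ we have $-mK_X-j\tQ\sim(4m-2j)H+(j-m)E$, and the sections of this divisor are just the forms of degree $4m-2j$ on $\PP^3$. So in this range
$$
U_j=(uf-vg)^{j-m}\cdot H^0\big(\tQ,\OO(4m-2j,4m-2j)\big),
$$
which is zero for $j>2m$.
(These two ranges correspond to the Zariski decomposition of $-K_X-t\tQ$ used in \cite{CP}.)

Choose a basis of $V_m$ compatible with $\ord_F$ and $\ord_{\tQ}$, and define $D_m$ as in (B).
The members of order $j$ along $\tQ$ give a basis of $U_j$. Hence the coefficient of $\tQ$ in $D_m$ is $b_m=\frac{1}{mN_m}\sum_jj\dim U_j$, and
$$
\lim_{m\to\infty}b_m=\frac15\left(\int_0^1t(3-t)(1+t)\,dt+\int_1^2t(4-2t)^2\,dt\right)=\frac{43}{60}.
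$$
All that matters below is that this number lies strictly between $\frac12$ and $1$. We take $m$ so large that $b_m<1$.

By \eqref{eq:group}, the invariant subvariety $\pi(Z)$ dominates the first factor of $Q$. In particular, $Z$ is not a point.
If $Z$ is a curve, set $Y=Z$. Otherwise $Z$ is $\tQ$ or $E$, and we set $Y=\tQ\cap E$.
In both cases $Y$ is an irreducible curve in $Z$, and $\pi(Y)$ dominates the first factor of $Q$.

Suppose that $Y\subset\tQ$. Then $Y$ has bidegree $(d_1,d_2)$ with $d_2\geqslant1$.
For $\alpha,\beta\geqslant0$, the sections of $\OO(\alpha,\beta)$ of order at least $k$ along $Y$ therefore form a space of dimension at most $(\alpha+1)\max\{\beta+1-k,0\}$.
By \eqref{eq:basis}, the average order along $Y$ of any basis of $H^0(\tQ,\OO(\alpha,\beta))$ is at most $\frac{\beta}{2}$.
So the average order of any basis of $U_j$ is at most $\frac{m+j}{2}$ if $j<m$, and at most $(j-m)+(2m-j)\leqslant\frac{m+j}{2}$ if $m\leqslant j\leqslant 2m$. This gives
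$$
\ord_Y\Big(\big(D_m-b_m\tQ\big)\big|_{\tQ}\Big)\leqslant\frac{1}{mN_m}\sum_j\frac{m+j}{2}\dim U_j=\frac{1+b_m}{2}.
$$
Applying (C) with $T=\tQ$ and letting $m\to\infty$, we get $S_X(F)\leqslant\frac{103}{120}A_X(F)$.

Suppose now that $Y\not\subset\tQ$. Then $Y\subset E$, and $Y$ meets a general fiber $\ell$ of $E\to C$.
Write $D_m=b_m\tQ+aE+\Delta$, where $\Delta$ is effective and contains neither $\tQ$ nor $E$. Then
$$
\Delta\sim_{\mathbb{Q}}(4-2b_m)H-nE,\qquad\text{where } n=1+a-b_m>a.
$$
The divisor $\Delta|_{\tQ}$ is effective of bidegree $(4-2b_m-n,4-2b_m-3n)$, so $n\leqslant\frac{4-2b_m}{3}$. Moreover,
$$
\ord_Y\big((D_m-aE)|_E\big)=\ord_Y\big(\Delta|_E\big)\leqslant\Delta\cdot\ell=n.
$$
Applying (C) with $T=E$, we get $\ord_F(D_m)\leqslant\frac{4-2b_m}{3}A_X(F)$. In the limit, $S_X(F)\leqslant\frac{77}{90}A_X(F)$.
\end{proof}

We come to the main step, in which the invariance of $F$ plays no role.

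\begin{proposition}
If $\pi(Z)\not\subset Q$, then $S_X(F)<A_X(F)$.
\end{proposition}

\begin{proof}
Pick a point $p\in\pi(Z)\setminus Q$ and affine coordinates $z_1,z_2,z_3$ on $\PP^3$ with origin $p$.
We view the elements of $V_m$ as polynomials of degree at most $4m$.
Let $\Gamma=\{q(z_1,z_2,z_3)=0\}\subset\PP^2$ be the image of $C$ under the projection from $p$, so that $q=0$ is also the cone over $C$ with vertex $p$.
No quadric through $p$ contains $C$, so $\Gamma$ is neither a line nor a conic. Hence $\Gamma$ is a quartic, and $C\to\Gamma$ is birational.
In particular $q\in V_1$, and $q$ has multiplicity exactly $1$ along $C$.

A line through $p$ meets $Q$, and hence $C$, in a scheme of length at most $2$. So all singular points of $\Gamma$ are double points.
As $\Gamma$ is irreducible of arithmetic genus $3$, they are of type $\mathbb{A}_n$ with $n\leqslant6$, and have log canonical threshold $\frac12+\frac1{n+1}\geqslant\frac9{14}$.
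Blowing up the origin gives $\operatorname{lct}_0(q)=\min\{\frac34,\operatorname{lct}(\PP^2,\Gamma)\}$. Therefore
\begin{equation}
\label{eq:cone}
\mu(q)\leqslant\frac{14}{9}.
\end{equation}

Let $W_{m,j}$ be the space of degree $j$ parts of the polynomials in $V_m$ that have multiplicity at least $j$ at $p$.
Then $N_m=\sum_{j=0}^{4m}\dim W_{m,j}$.
If $s\in V_m$ has multiplicity greater than $3m$ at $p$, then it has more than $4m$ zeros, counted with multiplicity, on every line that joins $p$ to a point of $C$.
So $s$ vanishes on the cone, and $s\in qV_{m-1}$.
Thus $W_{m,j}=qW_{m-1,j-4}$ for $j>3m$, and by induction
\begin{equation}
\label{eq:split}
W_{m,4m-k}=q^{m-k}W_{k,3k}\qquad\text{for } 0\leqslant k<m.
\end{equation}

Set $w_k=\dim W_{k,3k}$, and let $h$ be the equation of $Q$ with $h(p)=1$.
For $k<m$ and $i\in\{0,1,2\}$, multiplication by $z_1^ih^{m-k}$ maps $V_k$ into $V_m$, so $z_1^iW_{k,3k}\subset W_{m,3k+i}$.
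Together with \eqref{eq:split}, this shows that each of the four spaces
$$
W_{m,3k},\qquad W_{m,3k+1},\qquad W_{m,3k+2},\qquad W_{m,4m-k}
$$
has dimension at least $w_k$. No index is repeated as $k$ runs from $0$ to $m-1$.
Hence $4(w_0+\cdots+w_{m-1})\leqslant N_m$ for every $m\geqslant1$. Adding up the first $m$ of these inequalities, we obtain
\begin{equation}
\label{eq:exponent}
e_m:=\sum_{k=0}^{m-1}(m-k)w_k\leqslant\frac{N_1+\cdots+N_m}{4}=\frac{5}{16}m^4+O(m^3).
\end{equation}

Now choose a basis of $V_m$ compatible with $\ord_F$ and with the multiplicity at $p$, and let $\Phi$ be the product of its members.
The lowest degree parts of the members of multiplicity $j$ form a basis of $W_{m,j}$.
By \eqref{eq:split}, the lowest degree part of $\Phi$ is
$$
q^{e_m}\cdot\prod_{j=0}^{3m}P_j\cdot\prod_{k=0}^{m-1}P'_k,
$$
where $P_j$ is the product of a basis of $W_{m,j}$, and $P'_k$ is the product of a basis of $W_{k,3k}$.
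By (D), the Claim, \eqref{eq:cone} and \eqref{eq:exponent},
\begin{align*}
\mu(\Phi)&\leqslant\frac{14}{9}e_m+\sum_{j=0}^{3m}\binom{j+2}{3}+\sum_{k=0}^{m-1}\binom{3k+2}{3}\\
&\leqslant\Big(\frac{35}{72}+\frac{27}{8}+\frac98\Big)m^4+O(m^3)=\frac{359}{72}m^4+O(m^3).
\end{align*}
Since $p\in\pi(Z)$ and $\pi$ is an isomorphism near $p$, we have $\ord_F(\Phi)\leqslant\mu(\Phi)A_X(F)$.
As $mN_m=5m^4+O(m^3)$, it follows from (B) that
\[
S_X(F)=\lim_{m\to\infty}\frac{\ord_F(\Phi)}{mN_m}\leqslant\frac{359}{360}A_X(F).\qedhere
\]
\end{proof}

By the Lemma, the Proposition and (A), the threefold $X$ is K-polystable.
Its automorphism group is finite, so it is K-stable. This proves the Theorem.

\begin{remark}
The Lemma and the Proposition depend on $\lambda$ only through the smoothness of $C$ and condition \eqref{eq:group}.
For $\lambda=0$, this condition holds for the reductive group generated by the maps
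$([u:v],[x:y])\mapsto([u:t^3v],[tx:y])$, $t\in\CC^*$, and $([u:v],[x:y])\mapsto([v:u],[y:x])$.
So the same argument recovers the K-polystability of this threefold, proved in \cite[\S~4.4]{Book}, and thereby covers every K-polystable smooth member of the family.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Moduli}
H.~Abban, I.~Cheltsov, E.~Denisova, E.~Etxabarri-Alberdi, A.-S.~Kaloghiros, D.~Jiao, J.~Martinez-Garcia, T.~Papazachariou,
\emph{One-dimensional components in the K-moduli of smooth Fano 3-folds}, arXiv:2309.12518.

\bibitem{AZ}
H.~Abban, Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem{Book}
C.~Araujo, A.-M.~Castravet, I.~Cheltsov, K.~Fujita, A.-S.~Kaloghiros, J.~Martinez-Garcia, C.~Shramov, H.~S\"u\ss, N.~Viswanathan,
\emph{The Calabi problem for Fano threefolds}, Cambridge University Press, 2023. Section numbers refer to MPIM preprint 2021-31.

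\bibitem{BJ}
H.~Blum, M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem{CP}
I.~Cheltsov, J.~Park, \emph{K-stable Fano threefolds of rank $2$ and degree $30$}, arXiv:2110.14762.

\bibitem{DK}
J.-P.~Demailly, J.~Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 525--556.

\bibitem{DGV}
T.~Duarte Guerreiro, L.~Giovenzana, N.~Viswanathan, \emph{On K-stability of $\PP^3$ blown up along a smooth genus $2$ curve of degree $5$}, arXiv:2412.18317.

\bibitem{FO}
K.~Fujita, Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem{KM}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Zhuang}
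Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
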